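\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\Rmax}{R_{\max}}

\title{On the cover time of tree-weighted planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choose a planar map with $n$ edges with probability proportional to its number of spanning trees. We show that simple random walk needs between $(2/\pi-o(1))\,n(\log n)^2$ and $(25/32+o(1))\,n(\log n)^2$ steps to visit all of its vertices. Thus the cover time is between $4$ and $4.91$ times that of a two-dimensional torus with the same number of edges. We also bound the maximum of the Gaussian free field and the resistance diameter of the map from both sides with explicit constants. The upper bounds come from an exactly solvable Markov chain, formed by the sizes of the fundamental cuts along a branch of the spanning tree. The lower bounds come from large deviations of the conformal structure around exceptional vertices.
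\end{abstract}

\maketitle

\section{Introduction}

The \emph{cover time} of a finite connected graph is the number of steps that simple random walk takes to visit every vertex. On a homogeneous graph all vertices are about equally hard to find, and the cover time is often the hitting time of one vertex multiplied by the coupon collector's logarithm. On an inhomogeneous graph it can be decided by a tiny fraction of badly accessible vertices. One then has to work out how bad these vertices are and how many of them there are.

We take up this question for \emph{random planar maps}, which are the standard discrete models of a random surface. The model considered here is the map weighted by its number of spanning trees. How long does it take to cover such a map, and how does the answer compare with that for a flat lattice of the same size? We have not found even the order of magnitude for this model in the literature.

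Cover times have been studied extensively. Matthews~\cite{Matthews} bounded them in terms of hitting times. Ding, Lee and Peres~\cite{DLP} related them to the maximum of the Gaussian free field, and Zhai~\cite{Zhai} made this relation asymptotically exact for general graphs. In two dimensions, Dembo, Peres, Rosen and Zeitouni~\cite{DPRZ} proved that the square torus with $n$ edges has cover time
\begin{equation}\label{eq:torus}
\Big(\frac1{2\pi}+o(1)\Big)\,n(\log n)^2 .
\end{equation}
Jonasson and Schramm~\cite{JS} gave a lower bound of this order for planar graphs of bounded degree, together with a quadratic upper bound. Their lower bound deteriorates with the maximal degree, which is unbounded for random maps.

Random walk on tree-weighted maps is by now well understood from a typical starting point. Gwynne and Miller~\cite{GM} showed that the resistance from the root of the infinite map grows at most polylogarithmically, and the displacement exponent was identified in \cite{GM,GH}. Very recently, Holden~\cite{Holden} proved an invariance principle under the Tutte embedding, and convergence to Liouville Brownian motion was obtained in~\cite{OA}. These results concern typical vertices or macroscopic sets. The cover time requires estimates for polynomially rare vertices, at all scales down to a single edge.

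\subsection*{Setup}
A \emph{planar map} is a finite connected graph embedded in the oriented sphere, up to orientation preserving homeomorphism. Loops and multiple edges are allowed, and the map is \emph{rooted} if one of its corners is distinguished. Let $(M_n,T_n)$ be uniformly distributed among the pairs consisting of a rooted planar map with $n$ edges and a spanning tree of it. We call $M_n$ the \emph{tree-weighted map}. Given $M_n$, the tree $T_n$ is uniform. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

Let $G$ be a finite connected graph. Simple random walk on $G$ leaves each vertex along a uniformly chosen half-edge. We write $\tau_{\mathrm{cov}}$ for the first time by which it has visited all vertices, and $\tcov(G)$ for the maximum of $\E\tau_{\mathrm{cov}}$ over the starting vertex. The \emph{energy} of a function $f$ on the vertices is $\mathcal E(f)=\sum_{uv}(f(u)-f(v))^2$, with one term for each edge. The \emph{effective resistance} and the \emph{resistance diameter} are
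\[
R(u,v):=\sup_{f}\frac{(f(u)-f(v))^2}{\mathcal E(f)}\qquad\text{and}\qquad \Rmax(G):=\max_{u,v}R(u,v).
\]
The \emph{Gaussian free field} is the centred Gaussian process $(\mathsf g_v)$ which vanishes at one fixed vertex and satisfies $\E(\mathsf g_u-\mathsf g_v)^2=R(u,v)$. We put $\m(G):=\E\max_v\mathsf g_v$. When $G=M_n$, all these expectations are taken conditionally on the map.

\subsection*{Main contribution}
We prove that with high probability
\[
\frac2\pi-o(1)\;\le\;\frac{\tcov(M_n)}{n(\log n)^2}\;\le\;\frac{25}{32}+o(1).
\]
This determines the order of the cover time and confines the leading constant to the interval $[0.636,\,0.782]$. We do not prove that the ratio converges. We expect that it does, with limit $2/\pi$. Precise statements, including those for the free field and for resistances, are in Section~\ref{sec:results}.

\subsection{Resistance and fundamental cuts}
Let $T$ be a spanning tree of $G$ and let $e\in T$. The \emph{fundamental cut} of $e$ consists of the edges of $G$, including $e$, that join the two components of $T\setminus\{e\}$. Denote its size by $k_T(e)$. Writing $[u,v]_T$ for the path from $u$ to $v$ in $T$, define
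\[
S_T(u,v):=\sum_{e\in[u,v]_T}\frac1{k_T(e)} .
\]
The next lemma is a reformulation of Kirchhoff's formula.

\begin{lma}\label{lem:cut}
If $T$ is a uniform spanning tree of $G$, then $R(u,v)=\E\,S_T(u,v)$.
\end{lma}

\begin{proof}
By Kirchhoff's formula, $R(u,v)$ is the number of two-component spanning forests separating $u$ from $v$, divided by the number of spanning trees; see \cite[Chapter~4]{LP}. Suppose that $k$ edges of $G$ join the two components of such a forest $F$. Then there are exactly $k$ pairs $(T,e)$ with $e\in[u,v]_T$ and $T\setminus\{e\}=F$, and $k_T(e)=k$ for each of them. Hence $F$ contributes $1$ to $\sum_TS_T(u,v)$.
\end{proof}

By Jensen's inequality, exponential moments of $R$ on $M_n$ are bounded by those of $S_{T_n}$, and we will see that the latter are governed by an explicit operator. A related forest identity is used in~\cite{OA} to estimate the Green operator of $M_n$ through the sizes of fundamental cuts.

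\section{Main results}\label{sec:results}

Our first result concerns the cover time and the free field.

\begin{thm}\label{thm:cover}
For every $\varepsilon>0$, with high probability both
\[
\frac{\tcov(M_n)}{n(\log n)^2}\qquad\text{and}\qquad\Big(\frac{\m(M_n)}{\log n}\Big)^2
\]
lie in the interval $\big[\frac2\pi-\varepsilon,\,\frac{25}{32}+\varepsilon\big]$. Moreover, $\tau_{\mathrm{cov}}/\tcov(M_n)\to1$ in probability for any choice of the starting vertex.
\end{thm}

\begin{rem}
The lower constant is exactly four times the constant in~\eqref{eq:torus}. Our proof attributes the difference to a set of about $n^{2/3}$ vertices. The resistance around each of them is $\frac3{2\pi}\log n$, whereas on the torus it is $\frac1{4\pi}\log n$ around every vertex.
\end{rem}

The second result controls the resistances between all pairs of vertices at once.

\begin{thm}\label{thm:res}
For every $\varepsilon>0$ the following hold with high probability.
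\begin{enumerate}[(a)]
\item Summing over all pairs of vertices of $M_n$,
\[
\sum_{u,v}e^{R(u,v)}\le n^{5/2+\varepsilon}.
\]
In particular, $\Rmax(M_n)\le(5/2+\varepsilon)\log n$.
\item $\Rmax(M_n)\ge\big((3+2\sqrt2)/\pi-\varepsilon\big)\log n$, where $(3+2\sqrt2)/\pi=1.855\ldots$
\end{enumerate}
\end{thm}

\begin{cor}
With high probability, the largest expected hitting time between two vertices of $M_n$ lies between $1.85\,n\log n$ and $5.01\,n\log n$.
\end{cor}

\begin{proof}
The commute time between $u$ and $v$ equals $2nR(u,v)$. Hence the largest expected hitting time lies between $n\Rmax(M_n)$ and $2n\Rmax(M_n)$.
\end{proof}

\begin{rem}\label{rem:input}
The upper bounds use no continuum theory. The lower constants $2/\pi$ and $(3+2\sqrt2)/\pi$ rely on the mating of trees~\cite{DMS} and on one result from the recent preprint~\cite{OA}, which we state as Theorem~\ref{thm:energy}. In Section~\ref{sec:notes} we give lower bounds of the same order that avoid both inputs.
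\end{rem}

\subsection*{Structure of paper}
Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:cover} and Theorem~\ref{thm:res}(b), assuming Theorem~\ref{thm:res}(a). That estimate is established in Section~\ref{sec:moment}. We close with some open questions in Section~\ref{sec:open}.

\section{Proof of Theorem~\ref{thm:cover}}\label{sec:proof}

We first recall Mullin's encoding \cite{Mullin,Bernardi}. Identify the letters $a,\bar a,b,\bar b$ with the steps $(1,0)$, $(-1,0)$, $(0,1)$, $(0,-1)$. A word then defines a walk $Z=(X,Y)$, whose $s$-th letter is $Z_s-Z_{s-1}$. Match the letters $a$ with the letters $\bar a$ as parentheses, and separately match $b$ with $\bar b$. Rooted maps with $n$ edges and a spanning tree are in bijection with words of length $2n$ in which every letter is matched. The bijection has the following properties.
\begin{itemize}
\item Every time $s$ \emph{visits} a vertex $v(s)$. For $s\le s'$ we have $v(s)=v(s')$ if and only if $X_s=X_{s'}=\min_{[s,s']}X$. The root vertex is $v(0)$.
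\item Edges correspond to matched pairs of letters. A pair $a,\bar a$ in positions $s<s'$ is an edge of the tree, joining $v(s)$ to its parent $v(s-1)$. A pair $b,\bar b$ in positions $s<s'$ is an edge outside the tree, joining $v(s)$ to $v(s')$.
\end{itemize}
The number of such words is the product of the $n$-th and $(n+1)$-st Catalan numbers. Therefore
\begin{equation}\label{eq:cond}
\begin{gathered}
\text{$(M_n,T_n)$ is encoded by $2n$ independent uniform letters,}\\
\text{conditioned on an event of probability at least $cn^{-3}$.}
\end{gathered}
\end{equation}
Here and below, $c$ and $C$ are positive constants that may change from line to line. The same rules applied to a two-sided sequence of independent uniform letters, with $Z_0=0$, define an infinite map $M_\infty$.

For $y>1$ put
\[
I(y):=\frac{(y-1)^2}{4y}.
\]
Note that $I(y)<1$ exactly when $y<3+2\sqrt2$. We split the argument into a lower and an upper bound.

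\begin{prop}\label{prop:lower}
Let $1<y<3+2\sqrt2$ and $\varepsilon>0$. With high probability
\[
\m(M_n)^2\ge\Big(\frac y\pi\big(1-I(y)\big)-\varepsilon\Big)(\log n)^2\qquad\text{and}\qquad \Rmax(M_n)\ge\Big(\frac y\pi-\varepsilon\Big)\log n .
\]
\end{prop}

\begin{prop}\label{prop:upper}
Let $\varepsilon>0$. With high probability $\m(M_n)^2\le(25/32+\varepsilon)(\log n)^2$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:cover} and~\ref{thm:res}(b)]
Theorem~\ref{thm:res}(b) follows from Proposition~\ref{prop:lower} by letting $y\uparrow3+2\sqrt2$. Since
\[
\frac y\pi\big(1-I(y)\big)=\frac{8-(y-3)^2}{4\pi},
\]
the choice $y=3$ and Proposition~\ref{prop:upper} give the bounds for $\m(M_n)$.

Zhai's theorem \cite[Theorem~1.1]{Zhai} says that there are universal constants $c,C$ such that, for every connected graph $G$ with $n$ edges, every starting vertex and every $\lambda\ge C$,
\[
\PP\Big(\big|\tau_{\mathrm{cov}}-n\,\m(G)^2\big|\ge n\big(\sqrt{\lambda\Rmax(G)}\;\m(G)+\lambda\Rmax(G)\big)\Big)\le Ce^{-c\lambda}.
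\]
Loops and multiple edges are allowed there. The walk has unit exponential holding times, which changes neither the mean of the cover time nor its first order behaviour. With high probability $\m(M_n)\ge c\log n$ and, by Theorem~\ref{thm:res}(a), $\Rmax(M_n)\le3\log n$. On this event both $\tau_{\mathrm{cov}}$ (in probability) and $\tcov(M_n)$ are $(1+o(1))\,n\,\m(M_n)^2$.
\end{proof}

\subsection{Lower bound, proof of Proposition~\ref{prop:lower}}

We look for vertices that are surrounded, at every scale, by an annulus of unusually high resistance. We first estimate the probability of one such annulus, using the conformal structure of the scaling limit. A second moment argument then produces a tree of these vertices, on which the free field dominates a branching random walk.

Let $J_t(r)$ be the window consisting of the letters in positions $t-r+1,\dots,t+r$. Let $\F_t(r)$ be the $\sigma$-algebra that they generate, and let $A_t(r):=\{v(s):|s-t|\le r\}$. A vertex is \emph{interior} to a window if every edge at that vertex has both of its letters in the window. For integers $r<r'$ define
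\[
\frac1{\rho_t(r,r')}:=\min\big\{\mathcal E(f):\ f=1\text{ on }A_t(r),\ f=0\text{ at vertices not interior to }J_t(r')\big\},
\]
with $\rho_t(r,r')=0$ if there is no such function. This number is a function of the letters in $J_t(r')$. It is the same function for $M_\infty$ and for $M_n$, as long as the window lies within the positions $2,\dots,2n$. We omit the index $t$ when $t=0$.

\begin{lma}\label{lem:series}
If $r_0<r_1<\dots<r_\ell$ and $|t-t'|>2r_\ell$, then
\[
R\big(v(t),v(t')\big)\ge\sum_{j=1}^{\ell}\big(\rho_t(r_{j-1},r_j)+\rho_{t'}(r_{j-1},r_j)\big).
\]
\end{lma}

\begin{proof}
Discard the terms that vanish. Let $f_j$ and $f'_j$ be the minimisers for $\rho_j=\rho_t(r_{j-1},r_j)$ and $\rho_j'=\rho_{t'}(r_{j-1},r_j)$. If $f_j$ varies along an edge, then that edge has both letters in $J_t(r_j)$ but does not have both letters in $J_t(r_{j-1})$. Hence all these functions vary along disjoint sets of edges. Also $f_j(v(t'))=f_j'(v(t))=0$. It follows that for $f=\sum\rho_jf_j-\sum\rho_j'f_j'$, both $\mathcal E(f)$ and $f(v(t))-f(v(t'))$ equal the right-hand side.
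\end{proof}

Next we recall the continuum objects. Let $h$ be the $\sqrt2$-quantum cone on $\mathbb C$ in its circle average embedding, with area measure $\mu_h$. Let $\eta$ be an independent whole-plane space-filling $\mathrm{SLE}_8$ from $\infty$ to $\infty$, subsequently parametrised by $\mu_h$ so that $\eta(0)=0$. We use the following facts from \cite{DMS,IG4}.
\begin{enumerate}[(F1)]
\item The left and right boundary length process $\cZ$ of $\eta$ is a two-sided planar Brownian motion with independent coordinates. It determines $(h,\eta)$ up to rotation and scaling. If one coordinate of $\cZ$ attains its minimum over $[s,s']$ at both $s$ and $s'$, then $\eta(s)=\eta(s')$. The increments of $\cZ$ on an interval are determined by the curve and by the field near the image of that interval.
\item The unparametrised curve is continuous, tends to $\infty$ at both ends, and has a scale invariant law.
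\item On $\{|z|>1\}$ we have $\mu_h(dz)=\exp(\sqrt2\,B_{\log|z|})\,\mu^\dagger(dz)$. Here $B$ is a Brownian motion with drift $1/\sqrt2$, started at $0$ and conditioned to stay positive. It is independent of the lateral part of $h$ and of $h$ in the unit disc. The measure $\mu^\dagger$ is determined by the lateral part, and $\E\mu^\dagger(1<|z|<e^T)\le CT$.
\end{enumerate}
Let $Z^r(s):=r^{-1/2}Z_{rs}$, interpolated linearly, and normalise boundary lengths so that $Z^r$ converges to $\cZ$ in law. In~\cite{OA} the local variational limit of the energy on $M_\infty$ is identified as the Dirichlet integral, with coefficient exactly $1$. We need only the upper half of that statement.

\begin{thm}[{\cite[Sections~2--4]{OA}}]\label{thm:energy}
Every sequence $r\to\infty$ has a subsequence along which the walks can be coupled with $(h,\eta)$ so that the following holds almost surely. First, $Z^r\to\cZ$ locally uniformly. Second, for every smooth compactly supported $f:\mathbb C\to\R$ and every $K\in\N$ there are functions $f_r$ on $A(Kr)$ such that
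\[
\max_{|s|\le Kr}\big|f_r(v(s))-f(\eta(s/r))\big|\to0\qquad\text{and}\qquad\limsup_{r\to\infty}\sum_{uv}\big(f_r(u)-f_r(v)\big)^2\le\int_{\mathbb C}|\nabla f|^2,
\]
where the sum is over the edges with both letters in $J(Kr)$.
\end{thm}

Fix $y>1$. Let $\mathcal A_K$ be the event that there are radii $r_1<r_2$ with $\log(r_2/r_1)>y\log K$ such that
\begin{equation}\label{eq:annulus}
|\eta(s)|<r_1\ \text{ for }|s|\le2\qquad\text{and}\qquad|\eta(s)|>r_2\ \text{ for }|s|\ge K .
\end{equation}
By (F1), this event is determined by $\cZ$.

\begin{lma}\label{lem:continuum}
For every $\varepsilon>0$, the probability that $\PP\big(\mathcal A_K\,\big|\,\cZ|_{[-2,2]}\big)\ge K^{-I(y)-\varepsilon}$ tends to $1$ as $K\to\infty$.
\end{lma}

\begin{proof}
Fix $\delta>0$ and a small $\kappa>0$. Put $T=(1+\kappa)y\log K$ and $x=(1-\kappa)(\log K)/\sqrt2$, and write $\mathbb D_t=\{|z|<e^t\}$. For a constant $t_0$, let $\mathcal G$ be generated by the unparametrised curve, the lateral part of $h$, and $h|_{\mathbb D_{t_0}}$. Let $\Omega\in\mathcal G$ be the event that
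\begin{itemize}
\item $\eta([-2,2])\subset\mathbb D_{t_0}$ and $1/C_0\le B_{t_0}\le C_0$;
\item $\mu_h(\mathbb D_{t_0})\le K/2$ and $\mu^\dagger(1<|z|<e^T)\le T^2$;
\item between its first and last visits to $\overline{\mathbb D}_{T-\sqrt T}$, the curve stays in $\mathbb D_T$.
\end{itemize}
By (F2) and (F3) we can choose $t_0$ and then $C_0$ so that $\PP(\Omega)\ge1-\delta$ for all large $K$.

Suppose that $\Omega$ holds and that $B\le x$ on $[t_0,T]$. Then $\mu_h(\mathbb D_T)\le K/2+T^2K^{1-\kappa}<K$. Hence all visits to $\overline{\mathbb D}_{T-\sqrt T}$ occur at times in $(-K,K)$. Since $T-\sqrt T-t_0>y\log K$, the event $\mathcal A_K$ occurs.

A Brownian motion with drift $(1-\kappa)x/T$, started in $[1/C_0,C_0]$, has probability bounded below of staying in $(0,x)$ for time $T-t_0$ and ending within $T^{2/3}$ of its mean. From such an endpoint, a Brownian motion with drift $1/\sqrt2$ stays positive forever with probability close to $1$. By the Cameron--Martin formula and the Markov property of $B$, on $\Omega$ we get
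\[
\PP(\mathcal A_K\mid\mathcal G)\ge\exp\Big(-\frac T2\Big(\frac1{\sqrt2}-\frac{(1-\kappa)x}{T}\Big)^2-o(T)\Big)\ge K^{-I(y)-\varepsilon/2},
\]
provided that $\kappa$ is small and $K$ is large. Here we used $\frac y2\big(\frac1{\sqrt2}-\frac1{\sqrt2\,y}\big)^2=I(y)$.

Let $H$ be the event that the inequality in the lemma fails. By (F1), on $\Omega$ the path $\cZ|_{[-2,2]}$ agrees with a $\mathcal G$-measurable one, so $H\cap\Omega\in\mathcal G$. Therefore
\[
K^{-I(y)-\varepsilon}\ge\PP(H\cap\mathcal A_K)\ge(\PP(H)-\delta)\,K^{-I(y)-\varepsilon/2}.
\]
This gives $\PP(H)\le\delta+K^{-\varepsilon/2}$, and $\delta$ was arbitrary.
\end{proof}

We now transfer this estimate to $M_\infty$, in a form that can be iterated over scales. Let $\mathcal C_t(r)\in\F_t(r)$ be the event that $|Z_s-Z_t|\le\sqrt r$ whenever $|s-t|\le r$. Its probability is bounded below uniformly in $r$.

\begin{lma}\label{lem:block}
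Let $y>1$ and $\varepsilon>0$. For every large enough integer $K$ there is $r_0$ such that for all $r\ge r_0$, on the event $\mathcal C(r)$,
\[
\PP\Big(\Big\{\rho(r,Kr)\ge\frac y{2\pi}\log K\Big\}\cap\mathcal C(Kr)\ \Big|\ \F(r)\Big)\ge K^{-I(y)-\varepsilon}.
\]
\end{lma}

\begin{proof}
For a large integer $L$, let $H_r$ be the event $\{\rho(2r,Lr)\ge\frac y{2\pi}\log L\}$.

\emph{Step 1: in the coupling of Theorem~\ref{thm:energy}, $\PP(\mathcal A_L\setminus H_r)\to0$.}
On $\mathcal A_L$, choose a smooth $f$ which equals $1$ on $\{|z|\le r_1\}$, vanishes on $\{|z|\ge r_2\}$, and has $\int|\nabla f|^2<2\pi/(y\log L)$. Then $f_r\to1$ uniformly on $A(2r)$.

Consider a vertex of $A(Lr)$ that is not interior to $J(Lr)$. It is visited at a time $s$ at which $X$ or $Y$ equals its minimum over $[-Lr,s]$ or over $[s,Lr]$. Any limit point $s_*$ of the corresponding rescaled times has the same property for $\cZ$. By (F1), $\eta(s_*)=\eta(s')$ for some $|s'|\ge L$, so $f(\eta(s_*))=0$ by~\eqref{eq:annulus}. Thus $f_r\to0$ uniformly on these vertices.

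For $\delta>0$, truncate $(f_r-\delta)/(1-2\delta)$ to $[0,1]$ and extend it by zero. For large $r$ the resulting function is admissible for $\rho(2r,Lr)$. Taking $\delta$ small shows that $H_r$ holds for all large $r$.

\emph{Step 2: for every $\delta>0$, if $L$ is large then}
\begin{equation}\label{eq:most}
\liminf_{r\to\infty}\PP\Big(\PP\big(H_r\mid\F(2r)\big)\ge\tfrac12L^{-I(y)-\varepsilon}\Big)\ge1-\delta .
\end{equation}
Given $\kappa>0$, choose a continuous $[0,1]$-valued function $\Psi$ on path space such that $\E|\Psi(\cZ)-\one_{\mathcal A_L}|<\kappa$. By Step~1,
\[
\limsup_{r\to\infty}\E\big(\Psi(Z^r)-\one_{H_r}\big)_+\le\kappa .
\]
This statement does not involve the coupling, so it holds along the full sequence. By Donsker's theorem and independence of increments, $\E(\Psi(Z^r)\mid\F(2r))$ converges in law to $\E(\Psi(\cZ)\mid\cZ|_{[-2,2]})$. The latter is within $\kappa$ of $\PP(\mathcal A_L\mid\cZ|_{[-2,2]})$ in $L^1$. Now \eqref{eq:most} follows from Lemma~\ref{lem:continuum} and Markov's inequality, on letting $\kappa\to0$ with $L$ fixed.

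\emph{Step 3: conditioning on the inner letters.}
In the definition of $\rho(2r,Lr)$ all vertices of $A(2r)$ may be identified. After this identification, the letters of $J(2r)$ matter only through the numbers of letters of each kind that are unmatched within $J(2r)$. Hence $\PP(H_r\mid\F(2r))$ is a function of
\[
\Theta:=\Big(Z_{-2r},\,Z_{2r},\,\min_{[-2r,2r]}X,\,\min_{[-2r,2r]}Y\Big).
\]
Fix letters in $J(r)$ satisfying $\mathcal C(r)$, and let $Z$ be the walk conditioned on them. Let $Z'$ be an unconditioned walk. It satisfies $\mathcal C(r)$ with probability bounded below.

The coordinates $X+Y$ and $X-Y$ are independent simple random walks, and they have the same parity for $Z$ and $Z'$. Beyond the times $\pm r$, couple each of them by reflection until it meets its counterpart, and use equal increments afterwards. With probability bounded below, uniformly in large $r$ and in the fixed letters, the following happens on both sides. The walks meet by time $3r/2$ in absolute value, they stay within $10\sqrt r$ of the origin until then, and afterwards both $X$ and $Y$ go below $-10\sqrt r$ before time $2r$ in absolute value. In that case $\Theta=\Theta'$.

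So $\PP(\Theta=\Theta')\ge c_0$ for an absolute constant $c_0>0$. Applying \eqref{eq:most} to $Z'$ with $\delta=c_0/4$, we obtain for large $r$
\[
\PP\big(H_r\mid\F(r)\big)\ge\frac{c_0}{4}\,L^{-I(y)-\varepsilon}\qquad\text{on }\mathcal C(r).
\]

\emph{Step 4: the outer condition.}
Take $L=\lfloor K^{1-\varepsilon}\rfloor$. On $\mathcal C(r)$, the conditional probability that $|Z_s|>\frac12\sqrt{Kr}$ for some $|s|\le Lr$ is at most $C\exp(-cK^\varepsilon)$. The letters of $J(Kr)\setminus J(Lr)$ are independent of $\F(Lr)$. With probability bounded below, they keep the walk within $\frac12\sqrt{Kr}$ of $Z_{Lr}$ and of $Z_{-Lr}$ on the two sides. Since $\rho(r,Kr)\ge\rho(2r,Lr)$, for large $K$ and $r$ we have on $\mathcal C(r)$
\[
\PP\Big(\Big\{\rho(r,Kr)\ge\frac{(1-2\varepsilon)y}{2\pi}\log K\Big\}\cap\mathcal C(Kr)\ \Big|\ \F(r)\Big)\ge K^{-I(y)-2\varepsilon}.
\]
As $y$ and $\varepsilon$ are arbitrary and $I$ is continuous, this proves the lemma.
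\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $z>0$ with $z^2<\frac y\pi(1-I(y))$. For $\kappa>0$ and $K$ a multiple of $4$, put
\[
\varrho=\frac y{2\pi}\log K,\qquad d=\frac K4,\qquad p=K^{-I(y)-\kappa},\qquad p'=\PP\big(\mathcal N(0,\varrho)\ge z\log K\big).
\]
Then $p'=K^{-\pi z^2/y+o(1)}$. Choose $\kappa$ small and $K$ large, so that $dpp'\ge2$ and Lemma~\ref{lem:block} gives the lower bound $p$ for all $r\ge K^{j_0}$, for some $j_0$.

For $J>j_0$, let $\Sigma$ be the set of strings $\sigma=(\sigma_j)_{j_0<j\le J}$ with $\sigma_j\in\{0,\dots,d-1\}$, and let $t_\sigma=3\sum_j\sigma_jK^j$. If $j$ is the largest index at which $\sigma$ and $\sigma'$ differ, then
\begin{equation}\label{eq:spacing}
2K^j<|t_\sigma-t_{\sigma'}|\le K^{j+1}-K^j .
\end{equation}
Independently of the letters, take independent uniform variables $U_{\sigma,j}\in[0,1]$ and independent $\mathcal N(0,\varrho)$ variables $\zeta(\sigma_j,\dots,\sigma_J)$, one for each suffix. Put
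\[
\Gamma_\sigma:=\sum_{j_0<j\le J}\zeta(\sigma_j,\dots,\sigma_J).
\]
Let $P_{\sigma,j}$ be the conditional probability in Lemma~\ref{lem:block}, centred at $t_\sigma$ and with $r=K^{j-1}$. Define
\[
\mathcal B_{\sigma,j}:=\mathcal C_{t_\sigma}(K^{j-1})\cap\big\{\rho_{t_\sigma}(K^{j-1},K^j)\ge\varrho\big\}\cap\mathcal C_{t_\sigma}(K^j)\cap\big\{U_{\sigma,j}P_{\sigma,j}\le p\big\}.
\]
The last condition makes the conditional probability of $\mathcal B_{\sigma,j}$ given $\F_{t_\sigma}(K^{j-1})$ exactly $p$ on $\mathcal C_{t_\sigma}(K^{j-1})$, and it is $0$ elsewhere. Call $\sigma$ \emph{remote} if $\mathcal B_{\sigma,j}$ holds for all $j$. Let $E_\sigma$ be the event that $\sigma$ is remote and that every term of $\Gamma_\sigma$ is at least $z\log K$. Then
\[
\PP(E_\sigma)=c_1(pp')^{J-j_0},\qquad\text{where } c_1=\PP\big(\mathcal C(K^{j_0})\big).
\]

Let $\sigma,\sigma'$ and $j$ be as in \eqref{eq:spacing}. The conditions at levels up to $j$ for $\sigma$ and for $\sigma'$ involve disjoint windows, both contained in $J_{t_\sigma}(K^{j+1})$. Drop the higher conditions for $\sigma'$, and drop $\mathcal B_{\sigma,j+1}$ if $j<J$. Conditioning successively gives
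\[
\PP(E_\sigma\cap E_{\sigma'})\le c_1^2(pp')^{2(j-j_0)}\,\frac{(pp')^{J-j}}{p}=\frac{\PP(E_\sigma)^2}{p\,(pp')^{J-j}} .
\]
There are at most $|\Sigma|^2d^{-(J-j)}$ such pairs. Since $dpp'\ge2$, the second moment method shows that $\PP(\bigcup_\sigma E_\sigma)\ge c_2$, where $c_2>0$ does not depend on $J$.

The whole construction uses at most $K^{J+2}$ consecutive letters. Fix $\delta>0$ and let $J$ be maximal with $K^{J+2}\le n^{1-\delta}$. Perform the construction independently in $\lfloor n^\delta\rfloor$ disjoint stretches of the positions $2,\dots,2n$. Except with probability $C\exp(-cn^\delta)$, some $E_\sigma$ occurs in at least two of the stretches. By \eqref{eq:cond}, the same holds with high probability for $M_n$.

Let $\mathcal S$ be the set of remote strings from all stretches. Lemma~\ref{lem:series} and \eqref{eq:spacing} give
\begin{equation}\label{eq:dominate}
R\big(v(t_\sigma),v(t_{\sigma'})\big)\ge2(j-j_0)\varrho=\E(\Gamma_\sigma-\Gamma_{\sigma'})^2\qquad\text{for distinct }\sigma,\sigma'\in\mathcal S,
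\end{equation}
where $j=J$ for strings from different stretches. We have $(J-j_0)\log K=(1-\delta)\log n-O(1)$. Taking two strings from different stretches yields $\Rmax(M_n)\ge(1-\delta)\frac y\pi\log n-O(1)$.

Finally, condition on the letters and on the uniform variables. This fixes $M_n$ and $\mathcal S$, and leaves the law of $\Gamma$ unchanged. With high probability, the conditional median of $\max_{\mathcal S}\Gamma_\sigma$ is at least $(J-j_0)z\log K$. By Gaussian concentration, the conditional mean differs from the median by $O(\sqrt{\log n})$. By \eqref{eq:dominate} and the Sudakov--Fernique inequality \cite[Chapter~2]{AT}, that mean is at most $\m(M_n)$. So $\m(M_n)\ge(1-\delta-o(1))\,z\log n$. Letting $\delta\downarrow0$ and $z^2\uparrow\frac y\pi(1-I(y))$ completes the proof.
\end{proof}

\subsection{Notes on the continuum input}\label{sec:notes}
Theorem~\ref{thm:energy} and (F1)--(F3) are needed only for the values of the constants. To see this, let $\ell=\lfloor\log n/(8\log2)\rfloor$ and cut the word into $\lfloor n/\ell\rfloor$ blocks of length $2\ell$. For independent letters, each block equals $a^\ell\bar a^\ell$ with probability $16^{-\ell}\ge n^{-1/2}$. By Chernoff's bound and \eqref{eq:cond}, with high probability the word of $M_n$ contains at least $\sqrt n/(4\ell)$ such blocks.

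Each of these blocks encodes a pendant path of length $\ell$, and the tips of the paths are at mutual resistance at least $2\ell$. Comparison with independent $\mathcal N(0,\ell)$ variables gives
\[
\m(M_n)^2\ge\Big(\frac1{8\log2}-o(1)\Big)(\log n)^2\qquad\text{and}\qquad\Rmax(M_n)\ge2\ell .
\]
Thus the orders $n(\log n)^2$ for the cover time and $\log n$ for the resistance diameter are established without any continuum theory.

\subsection{Upper bound, proof of Proposition~\ref{prop:upper}}
By symmetry of the free field, $\E\max_{u,v}(\mathsf g_u-\mathsf g_v)=2\m(M_n)$. Jensen's inequality therefore gives
\[
\exp\big(2\sqrt2\,\m(M_n)\big)\le\sum_{u,v}\E\exp\big(\sqrt2\,(\mathsf g_u-\mathsf g_v)\big)=\sum_{u,v}e^{R(u,v)} .
\]
By Theorem~\ref{thm:res}(a), with high probability $\m(M_n)\le\big(\frac5{4\sqrt2}+o(1)\big)\log n$. Squaring proves the proposition. \qed

\section{Exponential moments, proof of Theorem~\ref{thm:res}(a)}\label{sec:moment}

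We follow the fundamental cuts along a branch of $T_n$, from a vertex down to the root. Each cut is read off from a subword, and each subword arises from the previous one by attaching a word on either side. We first describe the effect of this operation, and then show that the resulting Markov chain has the exponential moment that we need.

\subsection{The chain of cut sizes}
A word has \emph{type} $(p,q)$ if $p$ of its letters $\bar b$ and $q$ of its letters $b$ are unmatched within the word. Its \emph{size} is $p+q+1$, so there are $k$ types of size $k$. A measure on words is \emph{flat} if, for every $k$, it gives the same mass $w(k)$ to each type of size $k$. We call $w$ its \emph{profile}. For $k,l\in\N=\{1,2,\dots\}$ put
\[
k\otimes l:=\{|k-l|+1,\,|k-l|+3,\,\dots,\,k+l-1\}.
\]
The relation $i\in k\otimes l$ is symmetric in $i,k,l$, and
\begin{equation}\label{eq:CG}
\sum_{i\in k\otimes l}i=kl,\qquad\sum_{i\in k\otimes l}\sin i\theta=\frac{\sin k\theta\,\sin l\theta}{\sin\theta}.
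\end{equation}
The next lemma is the path form of the Clebsch--Gordan rule for $\mathrm{SU}(2)$. It is the mechanism behind Pitman's theorem \cite{Pitman,BBO}. We include the short proof.

\begin{lma}\label{lem:flat}
The image under concatenation of the product of two flat measures, with profiles $w$ and $w'$, is flat. Its profile is $i\mapsto\sum_{k,l:\,i\in k\otimes l}w(k)w'(l)$.
\end{lma}

\begin{proof}
Concatenate a type $(p,q)$ of size $k$ with a type $(p',q')$ of size $l$, and let $j=\min(q,p')$. The result has type $(p+p'-j,\,q+q'-j)$ and size $i=k+l-1-2j$. Fix $0\le j<\min(k,l)$. The pairs with $p'=j<q$ produce the first coordinates $0,\dots,k-2-j$. The pairs with $q=j\le p'$ produce the first coordinates $k-1-j,\dots,i-1$. So every type whose size lies in $k\otimes l$ arises exactly once.
\end{proof}

Call a word \emph{balanced} if all of its letters $a$ and $\bar a$ are matched within it. Let $W$ be the word read by simple random walk on $\Z^2$ before the step at which $X$ first hits $-1$. It equals a given balanced word $w$ with probability $4^{-|w|-1}$. Let $g_m(y)$ be the probability that $|W|+1=m$ and that $Y$ changes by $y$ along $W$. Let $\beta_m$ be the law of an $m$-step simple random walk on $\Z$. By the cycle lemma and the independence of $X+Y$ and $X-Y$,
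\[
g_m(y)=\frac1m\PP\big(Z_m=(-1,y)\big)=\frac1m\,\beta_m(y-1)\beta_m(y+1).
\]
In particular, $\PP(|W|+1=m)\le Cm^{-3/2}$.

The word $W$ has type $(p,q)$ exactly when $Y$ has minimum $-p$ and ends at $q-p$. By the reflection principle, the law of $W$ restricted to $\{|W|+1=m\}$ is therefore flat, with profile
\[
\pi_m(i)=g_m(i-1)-g_m(i+1)=\frac1m\,\beta_m(i)\big(\beta_m(i-2)-\beta_m(i+2)\big).
\]
We have $\beta_m(i)\le Cm^{-1/2}$. Fourier inversion and $|\sin i\theta|\le i|\sin\theta|$ give
\[
|\beta_m(i-2)-\beta_m(i+2)|\le Ci\int_0^\pi|\cos\theta|^m\sin^2\theta\,d\theta\le Ci\,m^{-3/2}.
\]
Hence $\pi_m(i)\le Ci\,m^{-3}$.

Define symmetric matrices with non-negative entries, indexed by $\N$, by
\[
\Phi_m(k,l):=\sum_{i\in k\otimes l}\pi_m(i)\qquad\text{and}\qquad\Phi:=\sum_{m\ge1}\Phi_m .
\]
By Lemma~\ref{lem:flat}, attaching on either side a copy of $W$ restricted to $\{|W|+1=m\}$ acts on profiles by $\Phi_m$. These matrices commute. From \eqref{eq:CG}, and from the fact that $W$ is empty with probability $1/4$, we get
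\begin{equation}\label{eq:Phi}
\Phi_m(k,l)\le Ckl\,m^{-3},\qquad\sum_l\Phi(k,l)\,l=k,\qquad\Phi(k,k)\ge\tfrac14 .
\end{equation}

Let $\varphi(\theta)=\sum_{m,y}g_m(y)\cos y\theta$. Then $\sum_{m,i}\pi_m(i)\sin i\theta=\varphi(\theta)\sin\theta$. So by \eqref{eq:CG}, the sine transform $f\mapsto\sum_kf(k)\sin k\theta$ turns $\Phi$ into multiplication by $\varphi$. Conditioning on the first step gives $\varphi=\frac14+\frac12\varphi\cos\theta+\frac14\varphi^2$. As $|\varphi|\le1$, it follows that
\begin{equation}\label{eq:phi}
\frac1{\varphi(\theta)}=1+2\sigma^2+2\sigma\sqrt{1+\sigma^2},\qquad\text{where }\sigma=|\sin(\theta/2)| .
\end{equation}

By \eqref{eq:Phi}, the matrix $P(k,l):=\Phi^2(k,l)\,l/k$ is stochastic. Let $(k_i)_{i\ge0}$ be the Markov chain with this transition matrix and $k_0=1$, and put $S_i=\sum_{j=1}^i1/k_j$. If $D$ denotes the diagonal matrix with entries $e^{1/k}$, then
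\begin{equation}\label{eq:FK}
\E\big(e^{S_i};\,k_i=k\big)=k\,\big((D\Phi^2)^i\delta_1\big)(k),
\end{equation}
where $\delta_1$ is the indicator function of $1$.

\subsection{An exponential moment for the chain}
At large scales $(k_i)$ behaves like the radial part of a three-dimensional Cauchy process, and the weight $e^{S_i}$ corresponds to a Coulomb potential. The two lemmas below are discrete counterparts of classical facts about that operator, namely Kato's inequality and the action on power functions; see Herbst~\cite{Herbst}. Our aim is the following bound.

\begin{prop}\label{prop:chain}
For every $\alpha\in(1/2,1)$ we have $\sup_i\E\big(e^{S_i}k_i^{-\alpha}\big)<\infty$.
\end{prop}

The first lemma shows that small cuts cannot cause exponential growth. Its proof uses a Hardy inequality for the square root of the Laplacian on $\N$. Optimal inequalities of this kind are given in~\cite{DF}. We prove the version that we need directly.

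\begin{lma}\label{lem:green}
For every $k\in\N$ we have $\sum_{i\ge0}\E\big(e^{S_i};\,k_i=k\big)<\infty$.
\end{lma}

\begin{proof}
Let $\Delta$ be the positive Dirichlet Laplacian on $\ell^2(\N)$, whose multiplier under the sine transform is $4\sigma^2$. Functions of $k$ will stand for diagonal operators. The classical Hardy inequality says that $\Delta\ge1/(4k^2)$. We claim that also
\begin{equation}\label{eq:Kato}
\Delta^{1/2}\ge\frac2{\pi k}.
\end{equation}
The kernel of $\Delta^{-1/2}$ is
\[
Q(k,l)=\frac2\pi\int_0^\pi\frac{\sin k\theta\,\sin l\theta}{2\sin(\theta/2)}\,d\theta=\frac1\pi\sum_{j=|k-l|}^{k+l-1}\frac1{j+\frac12}>0 .
\]
The series $\sum_l(\sin l\theta)/l$ converges boundedly to $(\pi-\theta)/2$ on $(0,\pi)$. Moreover $\sin k\theta/(2\sin(\theta/2))=\sum_{j=0}^{k-1}\cos(j+\frac12)\theta$. Hence
\[
\sum_l\frac{Q(k,l)}l=\frac1\pi\sum_{j=0}^{k-1}\int_0^\pi(\pi-\theta)\cos\big(j+\tfrac12\big)\theta\,d\theta=\frac1\pi\sum_{j=0}^{k-1}\frac1{(j+\frac12)^2}<\frac\pi2 .
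\]
Let $f$ be real and finitely supported, and put $f_*(k)=f(k)/k$. The last display and the inequality $2f(k)f(l)\le f(k)^2+f(l)^2$ give $\langle f_*,Qf_*\rangle\le\frac\pi2\langle f,f_*\rangle$. By Cauchy--Schwarz for the sine transforms, $\langle f,f_*\rangle^2\le\langle f,\Delta^{1/2}f\rangle\langle f_*,Qf_*\rangle$. Together these prove \eqref{eq:Kato}.

By \eqref{eq:phi}, $\varphi^{-2}\ge(1+2\sigma+2\sigma^2)^2\ge1+4\sigma+8\sigma^2$. So, as quadratic forms,
\[
\Phi^{-2}\ge1+2\Delta^{1/2}+2\Delta\ge1+\frac4{\pi k}+\frac1{2k^2}\ge e^{1/k}+\frac1{20k}.
\]
In the last step we used $e^x\le1+x+(e-2)x^2$ on $[0,1]$, and $(4/\pi-1)-(e-5/2)>1/20$.

The positive operator $\Lambda=D^{1/2}\Phi^2D^{1/2}$ therefore satisfies $\Lambda^{-1}\ge1+1/(60k)$. For $0<r<1$ we have $\sum_{i\ge1}r^i\Lambda^i=r(\Lambda^{-1}-r)^{-1}$, and inversion reverses the order of positive operators. Letting $r\uparrow1$ gives $\sum_{i\ge1}\Lambda^i(k,k)\le60k$. Since $2\Lambda^i(k,1)\le\Lambda^i(k,k)+\Lambda^i(1,1)$ and $(D\Phi^2)^i=D^{1/2}\Lambda^iD^{-1/2}$, the lemma follows from \eqref{eq:FK}.
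\end{proof}

The second lemma determines the exponent at large scales.

\begin{lma}\label{lem:drift}
Let $\alpha\in(0,1)$ and $\beta=1-\alpha$. As $k\to\infty$,
\[
\sum_lP(k,l)\Big(\frac lk\Big)^{-\alpha}=1-\frac{2\beta\cot(\pi\beta/2)+o(1)}k .
\]
\end{lma}

\begin{proof}
Let $\xi$ be a symmetric integer random variable with characteristic function $\varphi^2$. Then $\Phi^2(k,l)=\PP(k+\xi=l)-\PP(k+\xi=-l)$. Since $\varphi$ is Lipschitz by \eqref{eq:phi}, we have $\E|\xi|^\beta<\infty$. The sum in the lemma thus equals $\E\psi(1+\xi/k)$, where
\[
\psi(x):=\operatorname{sgn}(x)|x|^\beta=c_\beta\int_0^\infty\frac{\sin x\omega}{\omega^{1+\beta}}\,d\omega,\qquad c_\beta=\frac\beta{\Gamma(1-\beta)\sin(\pi\beta/2)} .
\]
Put $F(x)=(1-\varphi(x)^2)/x$ for $x>0$. By Fubini's theorem,
\[
k\big(1-\E\psi(1+\xi/k)\big)=c_\beta\int_0^\infty\frac{\sin\omega}{\omega^\beta}\,F(\omega/k)\,d\omega .
\]
By \eqref{eq:phi}, both $F(x)$ and $xF'(x)$ are bounded, and $F(0+)=2$. Integrating by parts shows that the integral over $[A,\infty)$ is $O(A^{-\beta})$, uniformly in $k$. On $[0,A]$ we use bounded convergence. Hence the right-hand side tends to
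\[
2c_\beta\int_0^\infty\frac{\sin\omega}{\omega^{\beta}}\,d\omega=2c_\beta\,\Gamma(1-\beta)\cos(\pi\beta/2)=2\beta\cot(\pi\beta/2). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
The function $2\beta\cot(\pi\beta/2)$ is strictly decreasing on $(0,1)$ and equals $1$ at $\beta=1/2$. So by Lemma~\ref{lem:drift} there is $K_0\ge1$ such that
\[
e^{1/k}\sum_lP(k,l)\,l^{-\alpha}\le k^{-\alpha}\qquad\text{for all }k>K_0 .
\]
Iterating this shows that, for the chain started from any state and for any $i\ge0$,
\[
\E\big(e^{S_i}k_i^{-\alpha};\ k_1,\dots,k_i>K_0\big)\le e .
\]
Now decompose according to the last time $j\le i$ at which $k_j\le K_0$. This gives
\[
\E\big(e^{S_i}k_i^{-\alpha}\big)\le e\sum_{k\le K_0}\sum_{j\ge0}\E\big(e^{S_j};\,k_j=k\big),
\]
which is finite by Lemma~\ref{lem:green}.
\end{proof}

\subsection{Maps with a fixed number of edges}
Let $u$ be a vertex at height $t\ge1$ in the tree. Singling out the letters of the $t$ edges on the branch from $u$ to the root, we write the word of the map uniquely as $V_{t+1}$, where
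\begin{equation}\label{eq:pieces}
V_1=W_0,\qquad V_{j+1}=W_{2j-1}\,a\,V_j\,\bar a\,W_{2j}\quad(1\le j\le t),
\end{equation}
and the \emph{pieces} $W_0,\dots,W_{2t}$ are balanced. With $m_i=|W_i|+1$ we have $\sum_im_i=2n+1$, and $V_{t+1}$ has size $1$. Conversely, every sequence of balanced words with these two properties comes from exactly one triple consisting of a rooted map, a spanning tree and a vertex. Such a sequence has probability $4^{-2n-1}$ when the pieces are independent copies of $W$.

The word $V_j$ describes the subtree above the $j$-th edge of the branch, counted from $u$. An edge outside the tree leaves this subtree exactly when just one of its letters lies in $V_j$. Hence \emph{the fundamental cut of the $j$-th edge has the same size as $V_j$}.

Fix a small $\delta>0$, and put $N=\lceil n^{1/2+\delta}\rceil$ and $L=n^{1-4\delta}$. Call $u$ \emph{regular} if $t\le N$, all of $V_1,\dots,V_t$ have size at most $N$, and $m_i>L$ for some $i$. The root vertex $o$ also counts as regular.

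\begin{lma}\label{lem:regular}
The probability that $(M_n,T_n)$ has an irregular vertex is at most $C\exp(-cn^{2\delta})$.
\end{lma}

\begin{proof}
If one of the first two conditions fails, then $X$ or $Y$ reaches $N/2$. By Azuma's inequality and \eqref{eq:cond}, this has probability at most $Cn^3\exp(-cn^{2\delta})$.

For the third condition, the bound $\PP(|W|+1=m)\le Cm^{-3/2}$ gives
\[
\E\big(e^{(|W|+1)/L};\,|W|+1\le L\big)\le1+CL^{-1/2}.
\]
So for $2t+1\le2N+1$ independent pieces, the probability that all $m_i\le L$ and $\sum_im_i=2n+1$ is at most $\exp(-2n^{4\delta}+Cn^{3\delta})$. We sum over $t\le N$ and multiply by $Cn^3$, as required by \eqref{eq:cond}.
\end{proof}

\begin{lma}\label{lem:main}
For every $\alpha\in(1/2,1)$,
\[
\E\sum_{u\text{ regular}}e^{S_{T_n}(o,u)}\le Cn^3L^{-3}N^{2+2\alpha}.
\]
\end{lma}

\begin{proof}
The root contributes $1$. Let $D_N$ be the diagonal matrix with entries $e^{1/k}\one_{\{k\le N\}}$. Multiplying a flat measure by a function of the size keeps it flat. So by \eqref{eq:cond}, \eqref{eq:pieces} and Lemma~\ref{lem:flat}, the other vertices contribute at most $Cn^3$ times
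\begin{equation}\label{eq:sum}
\sum_{t=1}^N\ \sum_{\substack{m_0+\dots+m_{2t}=2n+1\\ \max_im_i>L}}\big\langle\delta_1,\ (\Phi_{m_{2t}}\Phi_{m_{2t-1}}D_N)\cdots(\Phi_{m_2}\Phi_{m_1}D_N)\,\Phi_{m_0}\delta_1\big\rangle .
\end{equation}
Put $A_i:=\sum_kk\,\big((D_N\Phi^2)^i\delta_1\big)(k)$. By \eqref{eq:FK} and Proposition~\ref{prop:chain},
\[
A_i\le\E\big(e^{S_i};\,k_i\le N\big)\le CN^\alpha .
\]

Fix $t$ and an index $i$ with $m_i>L$. The value of $m_i$ is determined by the other lengths. We may therefore replace $\Phi_{m_i}(k,l)$ by its bound $CklL^{-3}$ from \eqref{eq:Phi}, and then sum over the other lengths without restriction. This turns every other factor $\Phi_m$ into $\Phi$.

If $i=0$, the result is at most $CL^{-3}A_t=CL^{-3}A_tA_0$. Suppose instead that $i\in\{2j-1,2j\}$. The second formula in \eqref{eq:Phi} shows that the kernel $kl$ absorbs the other factor $\Phi$ in the $j$-th pair. The third formula gives $\Phi\delta_1\le4\Phi^2\delta_1$ entrywise. Using also the symmetry of $\Phi$, we find that the result is at most $CL^{-3}A_{t-j}A_j$. Altogether, \eqref{eq:sum} is at most
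\[
CL^{-3}\Big(\sum_{i=0}^NA_i\Big)^2\le CL^{-3}N^{2+2\alpha}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}(a)]
For a corner $\mathfrak c$ at a vertex $v$, and a vertex $u$, put $\widetilde S(\mathfrak c,u)=S_{T_n}(v,u)$ if $u$ is regular when the map is rooted at $\mathfrak c$. Otherwise put $\widetilde S(\mathfrak c,u)=0$, and let $\mathcal I$ be the event that this second case occurs for some pair.

The law of $(M_n,T_n)$ is invariant under moving the root to a uniformly chosen one of the $2n$ corners. So Lemma~\ref{lem:regular} shows that with high probability $\PP(\mathcal I\mid M_n)\le1/n$. Since $S_{T_n}\le n$, on this event Lemma~\ref{lem:cut} gives
\[
R(u,v)\le\E\big(\widetilde S(\mathfrak c,u)\,\big|\,M_n\big)+1
\]
for all $u$ and $v$ and every corner $\mathfrak c$ at $v$. By Jensen's inequality,
\[
\sum_{u,v}e^{R(u,v)}\le e\,\E\Big(\sum_{\mathfrak c,u}e^{\widetilde S(\mathfrak c,u)}\,\Big|\,M_n\Big).
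\]
By re-rooting and Lemma~\ref{lem:main} with $\alpha=1/2+\delta$, the right-hand side has expectation at most
\[
Cn\big(n+n^{12\delta}N^{3+2\delta}\big)\le Cn^{5/2+18\delta}.
\]
Choosing $\delta<\varepsilon/18$ and applying Markov's inequality completes the proof.
\end{proof}

\section{Open questions}\label{sec:open}

The gap between our two constants leads to the following problems.

\begin{ques}
Does $\tcov(M_n)/(n(\log n)^2)$ converge in probability to $2/\pi$? Does $\Rmax(M_n)/\log n$ converge to $(3+2\sqrt2)/\pi$? Our upper bounds lose in Jensen's inequality, because $S_T(u,v)$ still fluctuates when the map is fixed.
\end{ques}

\begin{ques}
Give each rooted map with $n$ edges the weight $16^{-n}$ times its number of spanning trees. For which $s$ does $\sum_ue^{sR(o,u)}$, where $o$ is the root vertex, have finite total weight? This measures how cheaply resistance can be created by long tubes of bounded width, which the scaling limit does not see. Since $2\pi I(y)/y\to\pi/2$ as $y\to\infty$, the natural guess for the threshold is $\pi/2$.
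\end{ques}

\begin{ques}
What is the leading constant for other self-dual models? Repeating the optimisation of Section~\ref{sec:proof} formally for a model in the class of $\gamma$-Liouville quantum gravity gives $8/(\pi(4-\gamma^2)^2)$. For uniform maps with $n$ edges this would be $9/(2\pi)$.
\end{ques}

\end{document}
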